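# Minimizers with $k$ constraints have at most $k$ off-centre layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hajaiej and Squassina proved that a nonnegative minimizer $u$ of $\int j(u,|Du|)-F(|x|,u)$ under one integral constraint, on a ball or on $\mathbb R^N$, is a translate of its Schwarz symmetrization $u^*$, provided the nontrivial critical set of $u^*$ is null. We determine what happens without that hypothesis. Under $k$ constraints, every nonnegative minimizer is obtained from $u^*$ by translating at most $k$ horizontal layers, and this bound is attained for every $k$. For translation-invariant problems, every minimizer, of any sign, consists of at most $k$ radial layers. We need no regularity of minimizers, no Euler–Lagrange equation and no strict convexity, and the Euclidean norm may be replaced by any norm.

## 1. Introduction

### 1.1 The problem

Let $N\ge2$, $1\le p<\infty$ and $k\ge0$. Let $\|\cdot\|$ be any norm on $\mathbb R^N$, with dual norm $\|\cdot\|_*$. The words "ball" and "radial" refer to $\|\cdot\|$. Write $B(x,r)$ for open balls, $B_r=B(0,r)$, $|A|$ for Lebesgue measure, and $\omega=|B_1|$.

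Let $\Omega=B_R$ with $0<R\le\infty$, and let $X=W^{1,p}_0(\Omega)$, with functions extended by zero. Given $c\in\mathbb R^k$, we minimize
$$
\mathcal E(v)=J(v)-\int_\Omega F(\|x\|,v),\qquad J(v)=\int_\Omega j(v,\|Dv\|_*),
$$
subject to
$$
\mathcal G(v):=\int_\Omega G(v)=c .
$$
Here $F(r,s)=\int_0^sf(r,t)\,dt$ and $G(s)=\int_0^sg(t)\,dt$. We assume throughout:

**(H1)** $j:\mathbb R\times[0,\infty)\to[0,\infty)$ is Borel, each $j(s,\cdot)$ is convex, and $j(s,0)=0<j(s,\tau)$ for $\tau>0$.

**(H2)** $f:(0,R)\times\mathbb R\to\mathbb R$ and $g:\mathbb R\to\mathbb R^k$ are measurable, $f(\cdot,s)$ is nonincreasing for each $s>0$, and
$$
\int_\Omega\Big|\int_0^{v(x)}\big(|f(\|x\|,s)|+|g(s)|\big)\,ds\Big|\,dx<\infty\qquad\text{for all }v\in X .
$$

The hypotheses of [HS] imply (H1) and (H2), with $k=1$ and the Euclidean norm.

A *nonnegative minimizer* is a function $0\le u\in X$, $u\not\equiv0$, with $\mathcal G(u)=c$ and $\mathcal E(u)<\infty$, that minimizes $\mathcal E$ among the nonnegative functions satisfying the constraint.

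For $0\le u\in X$, put $M=\operatorname{ess\,sup}u$ and define $r(t)$ by $\omega r(t)^N=|\{u>t\}|$. The symmetrization $u^*$ is defined by $\{u^*>t\}=B_{r(t)}$. Set
$$
C^*=\{Du^*=0\}\cap\{0<u^*<M\}.
$$
A *plateau level* is a number $t\in(0,M)$ with $|\{u=t\}|>0$. The *layer* of $u^*$ over an interval $I\subset(0,M)$ is the radial nonincreasing function
$$
u^*_I(x)=|I\cap(0,u^*(x))| .
$$

### 1.2 Previous results

The following results on minimizers are for the Euclidean norm.

* Hajaiej and Squassina [HS] treat $k=1$ and smooth $j$, strictly convex in the gradient, under growth conditions. They show that $u$ is a translate of $u^*$ **if $|C^*|=0$**. Hajaiej and Krömer [HK] extend this on $\mathbb R^N$ to continuous $j$, several constraints and systems. They keep strict convexity and the hypothesis $|C^*|=0$.
* Brock [B] treats $p$-Dirichlet energies on $\mathbb R^N$ with any number of constraints and shows that superlevel sets of minimizers are balls. For concentricity he needs strict monotonicity in $|x|$ or a condition involving the Lagrange multipliers (see the account in [M]).
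* Mariş [M] assumes that **all minimizers are $C^1$**. For $k\le N-2$ he proves rotational symmetry about a $k$-dimensional subspace. For translation-invariant problems with $c\ne0$ and $k\le N-1$, he obtains a $(k-1)$-dimensional affine subspace. He also gives a nonradial example on $\mathbb R^N$ with two constraints. Building on this, [BJM] and [JS] prove radial symmetry and constant sign of least energy solutions.
* Brock and Takáč [BT] study nonnegative $C^1$ solutions in a ball, which by earlier work of Brock are radial on each of at most countably many annuli and flat elsewhere. They prove radial symmetry under strong maximum principle conditions, and for unconstrained minimizers of autonomous problems.

The hypothesis $|C^*|=0$ comes from the theorem of Brothers and Ziemer [BZ] on equality in the Pólya–Szegő inequality. Without it, or without strict convexity, the level balls of an extremal function can have infinitely many centres. Cianchi and Fusco [CF] and Burchard and Ferone [BF] estimate the resulting asymmetry.

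### 1.3 New results

Equalities of sets and functions are understood up to null sets.

**Theorem A.** *Let $u$ be a nonnegative minimizer. There are $n\le k$ disjoint intervals $I_1,\dots,I_n\subset(0,M)$ and points $x_1,\dots,x_n\ne0$ such that $\{u>t\}=B(x_i,r(t))$ for $t\in I_i$, and $\{u>t\}=B_{r(t)}$ for all other $t\in(0,M)$. Thus*
$$
u=u^*+\sum_{i=1}^n\big(u^*_{I_i}(\cdot-x_i)-u^*_{I_i}\big).
$$
*Each endpoint of each $I_i$ is $0$, $M$ or a plateau level. In particular, if $u$ has no plateau level, then $u$ is a translate of $u^*$.*

If $|C^*|=0$ there is no plateau level, so Theorem A contains the main theorem of [HS].

**Theorem B.** *Let $f=f(s)$ and let $u$ be a nonnegative minimizer. Then $u$ has at most $k$ plateau levels, and at most $k-1$ if $\Omega=\mathbb R^N$. The set $C^*$ is the union of the corresponding annuli $\{u^*=t\}$.*

**Theorem C.** *Let $\Omega=\mathbb R^N$ and $f=f(s)$, and suppose $j(s,\tau)\le C\tau^p$ for $|s|\le 1$, $\tau\le1$. Let $u\not\equiv0$ have finite energy and minimize $\mathcal E$ among all $v\in X$ with $\mathcal G(v)=c$. Then $u$ is a sum of at most $k$ functions, each a translate of a layer of $(u^+)^*$ or minus a translate of a layer of $(u^-)^*$. In particular, if $k=1$, then $u$ has one sign and is radial and monotone about a point.*

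**Theorem D (sharpness).** *Take the Euclidean norm, $1<p<N$, $j(s,\tau)=\tau^p$ and any $k\ge1$. In each case below there are continuous $f=f(s)$ and $g$ satisfying (H2), and $c\in\mathbb R^k$, such that the minimum over $\{v\in X:\mathcal G(v)=c\}$ is attained by a nonnegative function with the stated properties.*

*(a) For $\Omega=B_1$: it has $k$ plateau levels, and its level balls have $k+1$ distinct centres. For $k=1$ the data satisfy all assumptions of [HS].*

*(b) For $\Omega=\mathbb R^N$: it has $k-1$ plateau levels, and its level balls have $k$ distinct nonzero centres.*

For one constraint, then, the hypothesis $|C^*|=0$ holds automatically in the translation-invariant case. In a ball the theorem of [HS] is false without it, but symmetry can fail only through the displacement of a single layer.

To my knowledge the bounds in Theorems A–C are new for general $k$ even when $j=\tau^2$. Unlike those of [M], they impose no relation between $k$ and $N$. The case $k=1$ of Theorem C was known in the regular Euclidean settings of [M, BJM, JS]. We do not treat systems, which [B, HK, M] allow.

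**Method.** To each way in which the level balls are free to move we attach two competitors. Their distribution functions average exactly to that of $u$, while their energies average to strictly less than $\mathcal E(u)$. With more than $k$ degrees of freedom, the Borsuk–Ulam theorem gives such a pair satisfying the constraints, a contradiction.

Comparing with two competitors goes back to Lopes [L], and matching constraints by Borsuk–Ulam to Mariş [M]. Both use reflections. Our competitors instead deform the distribution function. They are a finite version of the classical unstable direction $\partial_ru$, used for example in [BT].

### 1.4 Standard tools

For a set $A$ of finite perimeter, let $\sigma_A$ be the measure $\|n_A\|_*\,\mathcal H^{N-1}$ on its reduced boundary, where $n_A$ is the Euclidean unit normal.

1. **Coarea formula** (see [AFP]). If $0\le u\in X$, then $\{u>t\}$ has finite perimeter for a.e. $t>0$. With $\sigma_t=\sigma_{\{u>t\}}$, every Borel $\varphi\ge0$ satisfies
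$$\int\varphi(x,u(x))\|Du\|_*\,dx=\int_0^\infty\!\!\int\varphi(x,t)\,d\sigma_t(x)\,dt .$$
2. **Wulff's isoperimetric inequality** [FM]. If $|A|=\omega r^N\in(0,\infty)$, then $\sigma_A(\mathbb R^N)\ge N\omega r^{N-1}$, with equality exactly when $A$ is a ball.
3. **Borsuk–Ulam theorem.** Every continuous odd map $S^k\to\mathbb R^k$ has a zero.

## 2. The problem in terms of level sets

Put $\ell(t,y)=y\,j(t,1/y)$ for $y>0$. By (H1), $\ell(t,\cdot)$ is positive, convex and nonincreasing. By (H2) and Fubini's theorem, for $0\le v\in X$,
$$
\int_\Omega F(\|x\|,v)=\int_0^\infty\!\!\int_{\{v>t\}}f(\|x\|,t)\,dx\,dt,\qquad 
\mathcal G(v)=\int_0^\infty g(t)\,|\{v>t\}|\,dt, \tag{1}
$$
and these integrals converge absolutely.

A *profile* is a nonincreasing right-continuous function $\rho:(0,\infty)\to[0,\infty)$ such that $\rho\le R$, $\rho'<0$ a.e. on $\{\rho>0\}$, and
$$
\int_{\{\rho>0\}}\big(t^{p-1}\rho^N+\rho^{N-1}|\rho'|^{1-p}\big)\,dt<\infty. \tag{2}
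$$
Primes denote pointwise derivatives. A profile may have jumps and a Cantor part. Put $v_\rho(x)=|\{t:\rho(t)>\|x\|\}|$, so that $\{v_\rho>t\}=B_{\rho(t)}$.

**Lemma 1.** *If $\rho$ is a profile, then $v_\rho\in X$ and*
$$
J(v_\rho)=N\omega\int_{\{\rho>0\}}\rho^{N-1}\,\ell(t,-\rho')\,dt. \tag{3}
$$

*Proof.* Let $U(s)=|\{\rho>s\}|$, which is finite for $s>0$. The inequality $\int_{\rho^{-1}(A)}|\rho'|\le|A|$ holds for intervals $A\subset(0,\infty)$, hence for Borel sets. Since $\rho'\neq0$ a.e. on $\{\rho>0\}$, preimages of null subsets of $(0,\infty)$ are null. The measure $-DU$ is the image of Lebesgue measure under $\rho$. So $U$ is locally absolutely continuous on $(0,\infty)$, and for Borel $h\ge0$,
$$
\int_0^\infty h\,|U'|\,ds=\int_{\{\rho>0\}}h(\rho(t))\,dt .
$$
On $\{\rho>0\}$ we have $U(\rho(t))=t$, so $U'(\rho(t))=1/\rho'(t)$ a.e. there.

Now $v_\rho=U(\|\cdot\|)\in W^{1,1}_{\rm loc}(\mathbb R^N\setminus\{0\})$ and $\|Dv_\rho\|_*=|U'(\|x\|)|$ a.e. Taking $h=N\omega s^{N-1}j(U,|U'|)/|U'|$, with $h=0$ where $U'=0$, gives (3).

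By (2) and the case $j=\tau^p$, both $v_\rho$ and $Dv_\rho$ lie in $L^p$. Since $N\ge 2$, almost every line parallel to a coordinate axis misses the origin, so $v_\rho\in W^{1,p}(\mathbb R^N)$. It vanishes outside the convex set $\Omega$, so it belongs to $X$. ∎

The next two lemmas adapt the analysis of [BZ, CF, BF] to our integrands. For $0\le u\in X$ write $q=-r'$.

**Lemma 2.** *If $0\le u\in X$, then $r$ is a profile, $u^*=v_r$, and*
$$J(u^*)\le J(u),\qquad \int_\Omega F(\|x\|,u^*)\ge\int_\Omega F(\|x\|,u),\qquad \mathcal G(u^*)=\mathcal G(u).$$

*Proof.* Let $y=1/\|Du\|_*$. By the coarea formula, $0<y<\infty$ holds $\sigma_t$-a.e. for a.e. $t$, and for $0<s<t$,
$$
\int_s^t\!\!\int y\,d\sigma_\tau\,d\tau=|\{s<u\le t,\ Du\ne0\}|\le\omega\big(r(s)^N-r(t)^N\big). \tag{4}
$$
Let $P(t)=\sigma_t(\mathbb R^N)$, and let $\bar y(t)$ be the $\sigma_t$-mean of $y$. Differentiating (4) gives $P\bar y\le N\omega r^{N-1}q$. Wulff's inequality then gives $0<\bar y\le q$ a.e. on $(0,M)$. By Jensen's inequality and the monotonicity of $\ell(t,\cdot)$,
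$$
\int\ell(t,y)\,d\sigma_t\ \ge\ P\,\ell(t,\bar y)\ \ge\ P\,\ell(t,q)\ \ge\ N\omega r^{N-1}\ell(t,q). \tag{5}
$$
The left side integrates to $J(u)$. The case $j=\tau^p$ shows that $r$ is a profile, and then (3) gives $J(u^*)\le J(u)$.

If $0<r(t)<R$, then for a.e. such $t$, monotonicity of $f(\cdot,t)$ and $|\{u>t\}|=|B_{r(t)}|$ give
$$
\int_{B_{r(t)}}f(\|x\|,t)\,dx-\int_{\{u>t\}}f(\|x\|,t)\,dx=\int_{\{u>t\}\triangle B_{r(t)}}\big|f(\|x\|,t)-f(r(t),t)\big|\,dx. \tag{6}
$$
If $r(t)=R$, the two sets coincide. The remaining claims follow from (1). ∎

For a.e. $t\in(0,M)$, let $b(t)$ be the largest number in $[0,q(t)/2]$ such that $\ell(t,\cdot)$ is affine on $[q(t)-b(t),q(t)+b(t)]$. The function $b$ is measurable, because
$$
b=q\,\sup\big\{\lambda\in\mathbb Q\cap[0,\tfrac12]:\ \ell(t,(1-\lambda)q)+\ell(t,(1+\lambda)q)=2\ell(t,q)\big\}.
$$
Define the *slack measure* of $u$ on $(0,M)$ by
$$
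\nu=(-Dr)^{\rm sing}+b\,dt ,
$$
where $(-Dr)^{\rm sing}$ is the singular part of the measure $-Dr$. Then
$$
\nu((s,t])\le r(s)-r(t), \tag{7}
$$
and the atoms of $\nu$ are exactly the plateau levels.

Call $d:(0,M)\to[0,\infty)$ a *margin* for $u$ if $r+d\le R$ and, for a.e. $t$, the function $f(\cdot,t)$ is constant on the interval $\big((r(t)-d(t))^+,\,r(t)+d(t)\big)$.

**Lemma 3.** *Let $0\le u\in X$, $u\not\equiv0$, and suppose $\mathcal E(u)=\mathcal E(u^*)<\infty$.*

*(a) For every $t\in(0,M)$, the set $\{u>t\}$ is a ball $B(\xi(t),r(t))$, and*
$$\|\xi(s)-\xi(t)\|\le r(s)-r(t)\qquad(s<t). \tag{8}$$
*In particular $\xi$ is right-continuous, and it is continuous except possibly at plateau levels.*

*(b) $\|\xi\|$ is a margin.*

*(c) If $I\subset(0,M)$ is an open interval with $\nu(I)=0$, then $|\{u\in I,\ Du=0\}|=0$ and $\xi$ is constant on $I$.*

*Proof.* By Lemma 2 and its proof, for a.e. $t$ equality holds throughout (5) and the quantity (6) vanishes.

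(a) Since $\ell>0$, equality holds in Wulff's inequality for a.e. $t$. So $\{u>t\}$ is a ball for these $t$. The balls are nested, which gives (8) for such levels. For arbitrary $t$, take such levels $t_n\downarrow t$. By (8) and right-continuity of $r$, the centres converge. Hence $\{u>t\}=\bigcup_n\{u>t_n\}$ is a ball, and (8) holds for all levels.

(b) Since $B(\xi,r)\subset\Omega$, we have $r+\|\xi\|\le R$. Suppose $\xi=\xi(t)\ne0$ and (6) vanishes at $t$. The interior of $B(\xi,r)\triangle B_r$ contains points of the line $\mathbb R\xi$ with norm arbitrarily close to $r+\|\xi\|$, and others with norm arbitrarily close to $(r-\|\xi\|)^+$. So the monotone function $f(\cdot,t)$ takes the value $f(r,t)$ arbitrarily near both numbers. It is therefore constant between them.

(c) Consider a level $t$ at which equality holds in (5).

* If $\bar y<q$, then $\ell(t,\bar y)=\ell(t,q)$. Being convex and nonincreasing, $\ell(t,\cdot)$ is constant on $[\bar y,\infty)$, so $b(t)>0$.
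* If $\bar y=q$ and $y$ is not $\sigma_t$-a.e. constant, equality in Jensen's inequality forces $\ell(t,\cdot)$ to meet a supporting line at $q$ on both sides of $q$. Again $b(t)>0$.

Since $\nu(I)=0$, we have $b=0$ a.e. on $I$. Hence $y=q(t)$ holds $\sigma_t$-a.e., for a.e. $t\in I$. Also $r$ is locally absolutely continuous on $I$, and by (8) so is $\xi$. It follows that (4) is an equality for $s<t$ in $I$, which proves the first claim.

The measure $\sigma_t$ has mass $N\omega r(t)^{N-1}$ and is symmetric about $\xi(t)$. By the first claim and the coarea formula, for $s<t$ in $I$,
$$
\omega r(s)^N\xi(s)-\omega r(t)^N\xi(t)=\int_{\{s<u\le t\}}x\,dx=\int_s^tq(\tau)\int x\,d\sigma_\tau\,d\tau=\int_s^tN\omega r^{N-1}q\,\xi\,d\tau .
$$
Thus $(r^N\xi)'=(r^N)'\xi$ a.e. on $I$. So $\xi'=0$ a.e., and $\xi$ is constant on $I$. ∎

## 3. The two competitors

Fix $0\le u\in X$ with $u\not\equiv0$ and $J(u^*)<\infty$, and fix a margin $d$. Let $\mathcal A(u,d)$ be the vector space of bounded functions $a:(0,M)\to\mathbb R$ for which there are $T\in(0,M)$ and $C\ge0$ such that
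$$
a\text{ is constant on }[T,M),\qquad |a|\le Cd,\qquad |a(t)-a(s)|\le C\,\nu((s,t])\quad(s<t). \tag{9}
$$
These functions are right-continuous and locally of bounded variation. Call $a$ *small* if (9) holds with $C=\frac12$ and with a $T$ such that $\sup|a|\le r(T)/2$.

Let $\theta(z)=\max\{-1,\min\{1,z\}\}$, and define
$$
\Phi(r,a)=r\big(1+\theta(a/r)\big)^{1/N}\qquad(r>0,\ a\in\mathbb R).
$$
Put $\rho_a(t)=\Phi(r(t),a(t))$ for $t<M$, and $\rho_a(t)=0$ for $t\ge M$. Since $\theta$ is odd,
$$
\rho_a^N+\rho_{-a}^N=2r^N. \tag{10}
$$

**Lemma 4.** *If $a\in\mathcal A(u,d)$ is small and $a\not\equiv0$, then $\rho_a$ and $\rho_{-a}$ are profiles, and*
$$
\mathcal E(v_{\rho_a})+\mathcal E(v_{\rho_{-a}})<2\,\mathcal E(u^*).
$$

*Proof.* **Step 1: properties of $\Phi$.** The function $\Phi$ is continuous. It equals $0$ for $a\le-r$, equals $2^{1/N}r$ for $a\ge r$, and equals $r^{1-1/N}(r+a)^{1/N}$ for $|a|<r$. Hence
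$$
\Phi\le2r,\qquad|\Phi-r|\le|a|. \tag{11}
$$
For $|a|<r$ put $w=\Phi/r$. Then
$$
\partial_r\Phi=\frac{(N-1)w+w^{1-N}}N\ge1,\qquad \partial_a\Phi=\frac{r^{N-1}}{N\,\Phi^{N-1}}, \tag{12}
$$
where the inequality is the arithmetic–geometric mean inequality. If $|a|\le r/2$, then $0<\partial_a\Phi\le2/N\le1$. Also, for every $a$,
$$
\Phi(r_1,a)-\Phi(r_2,a)\ge r_1-r_2\qquad\text{if }r_1\ge r_2\text{ and }\Phi(r_2,a)>0. \tag{13}
$$

**Step 2: $\rho=\rho_a$ is a profile.** Let $s<t\le T$. Since $\sup|a|\le r(t)/2$, Step 1 together with (9) and (7) gives
$$
\rho(s)-\rho(t)\ge r(s)-r(t)-|a(s)-a(t)|\ge\tfrac12\big(r(s)-r(t)\big).
$$
On $[T,M)$ the function $a$ is constant. There $\rho$ is nonincreasing, and by (13), $-\rho'\ge q$ a.e. where $\rho>0$.

So $\rho$ is nonincreasing and right-continuous, and $-\rho'\ge q/2$ a.e. on $\{\rho>0\}$. By (11), $\rho\le r+d\le R$ and $\rho\le2r$. Thus (2) for $\rho$ follows from (2) for $r$. The same applies to $\rho_{-a}$.

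**Step 3: the gradient term.** For a.e. $t$ there is a number $\kappa(t)$, independent of $a$, with
$$\ell(t,q+h)=\ell(t,q)+\kappa h\qquad\text{for }|h|\le b(t).$$
By (9) and differentiation of measures, $|a'|\le b$ a.e. For a.e. $t<T$, (12) gives
$$
-\rho'=q\,\partial_r\Phi-a'\,\partial_a\Phi\ \ge\ q-a'\,\partial_a\Phi,
$$
and the last number lies in $[q-b,q+b]$. Since $\ell(t,\cdot)$ is nonincreasing, the formula for $\partial_a\Phi$ yields
$$
\rho_a^{N-1}\,\ell(t,-\rho_a')\ \le\ \rho_a^{N-1}\,\ell(t,q)-\frac{\kappa}{N}\,r^{N-1}a'. \tag{14}
$$
This also holds a.e. on $(T,M)$, where $a'=0$, by Step 2. We read the left side as $0$ where $\rho_a=0$.

Add (14) for $a$ and for $-a$. The terms containing $a'$ cancel, and (3) gives
$$
J(v_{\rho_a})+J(v_{\rho_{-a}})\le N\omega\int_0^M\big(\rho_a^{N-1}+\rho_{-a}^{N-1}\big)\,\ell(t,q)\,dt .
$$
By (10) and strict concavity of $z\mapsto z^{(N-1)/N}$, we have $\rho_a^{N-1}+\rho_{-a}^{N-1}\le2r^{N-1}$, with strict inequality wherever $a\ne0$. By right-continuity, the set $\{a\neq0\}$ contains an interval. Since $\ell>0$ and $J(u^*)<\infty$,
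$$
J(v_{\rho_a})+J(v_{\rho_{-a}})<2J(u^*).
$$

**Step 4: the potential term.** By (11), $|\rho_{\pm a}-r|\le d/2$. The definition of a margin and (10) give, for a.e. $t$,
$$
\int_{B_{\rho_a(t)}}f(\|x\|,t)\,dx+\int_{B_{\rho_{-a}(t)}}f(\|x\|,t)\,dx=2\int_{B_{r(t)}}f(\|x\|,t)\,dx .
$$
Integrating in $t$ and using (1) and Step 3 proves the lemma. ∎

**Proposition 5.** *If $u$ is a nonnegative minimizer and $d$ is a margin, then $\dim\mathcal A(u,d)\le k$.*

*Proof.* Suppose $a_0,\dots,a_k\in\mathcal A(u,d)$ are linearly independent. They satisfy (9) with a common $T$. So for small $\varepsilon>0$, all the functions $a_z=\varepsilon\sum_iz_ia_i$, $z\in S^k$, are small and nonzero. By (1),
$$
\Psi(z):=\mathcal G(v_{\rho_{a_z}})-c=\omega\int_0^Mg(t)\,r(t)^N\,\theta\big(a_z(t)/r(t)\big)\,dt .
$$
The map $\Psi:S^k\to\mathbb R^k$ is odd. It is continuous by dominated convergence. By the Borsuk–Ulam theorem, $\Psi(z)=\Psi(-z)=0$ for some $z$.

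Both competitors $v_{\rho_{\pm a_z}}$ then satisfy the constraint. By Lemma 4, one of them has energy less than $\mathcal E(u^*)\le\mathcal E(u)$. This contradicts minimality. ∎

## 4. Proofs of Theorems A and B

Let $u$ be a nonnegative minimizer. By Lemma 2, $\mathcal E(u^*)=\mathcal E(u)$, so Lemma 3 applies. For a compact interval $K\subset(0,M)$ with $\nu(K)>0$, put
$$
a_K(t)=\frac{\nu(K\cap(0,t])}{\nu(K)} .
$$
This function equals $0$ to the left of $K$ and $1$ to the right of $K$, and it satisfies the first and third conditions in (9). For disjoint intervals $K$, the functions $a_K$ and the constant $1$ are linearly independent.

**Proof of Theorem A.** Let $\mathcal A=\mathcal A(u,\|\xi\|)$. By Lemma 3(b) and Proposition 5, $\dim\mathcal A\le k$.

*Claim.* If $I\subset(0,M)$ is an open interval with $\inf_I\|\xi\|>0$, then $I\cap\operatorname{supp}\nu$ is finite.

Otherwise $I$ contains disjoint compact intervals $K_0,\dots,K_{k+1}$ of positive $\nu$-measure. The $k+1$ functions $a_{K_i}-a_{K_0}$, $i\geq1$, are bounded and vanish outside $I$, so they belong to $\mathcal A$. They are linearly independent, a contradiction. This proves the claim.

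Now let $\xi(t)\ne0$. The claim and Lemma 3(a),(c) give two facts.

(i) $\xi$ is constant on $[t,t+\delta)$ for some $\delta>0$. Indeed, by right-continuity $\|\xi\|$ is bounded away from zero just to the right of $t$. So $\nu((t,t+\delta))=0$ for small $\delta$.

(ii) If $t$ is not a plateau level, then $\xi$ is constant near $t$. Indeed, $\xi$ is then continuous at $t$ and $\nu(\{t\})=0$. So $\nu$ vanishes near $t$.

Let $I$ be a maximal interval on which $\xi$ equals a constant $x\ne0$. By (i), its endpoints satisfy $\alpha<\beta$. By (i) and right-continuity, $I=[\alpha,\beta)\cap(0,M)$.

Suppose an endpoint $t\in(0,M)$ of $I$ is not a plateau level. Then $\xi(t)=x$ by continuity, and (ii) contradicts maximality. So every endpoint of $I$ in $(0,M)$ is an atom of $\nu$. Therefore the indicator $\mathbf 1_I$ satisfies (9) and belongs to $\mathcal A$.

The maximal intervals are disjoint and cover $\{\xi\ne0\}$. Their indicators are linearly independent, so there are at most $k$ of them. The formula for $u$ follows from $u=\int_0^M\mathbf 1_{\{u>t\}}\,dt$. If there is no plateau level, then either $n=0$ or $I_1=(0,M)$, and $u$ is a translate of $u^*$. ∎

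**Proof of Theorem B.** Suppose $\operatorname{supp}\nu\subset(0,M)$ contains $n$ distinct points. Choose disjoint compact intervals $K_1,\dots,K_n$ of positive $\nu$-measure.

If $R<\infty$, then $d=R-r$ is a margin. By (7), $\nu((0,t])\le R-r(t)$, so every $a_{K_i}$ belongs to $\mathcal A(u,d)$. Proposition 5 gives $n\le k$.

If $R=\infty$, then $d=1$ is a margin, and $\mathcal A(u,1)$ contains $1,a_{K_1},\dots,a_{K_n}$. Hence
$$
\dim\mathcal A(u,1)\ge1+\#\operatorname{supp}\nu, \tag{15}
$$
and $n\le k-1$.

In both cases $\nu$ has finite support, which is therefore the set of plateau levels. Apply Lemma 3(c) to $u^*$, which has the same slack measure, on each complementary interval. This gives the description of $C^*$. ∎

## 5. Sign-changing minimizers: proof of Theorem C

Assume the hypotheses of Theorem C and let $m=\mathcal E(u)$. For $v\ge0$ put $\mathcal E_\pm(v)=\mathcal E(\pm v)$ and $\mathcal G_\pm(v)=\mathcal G(\pm v)$. These functionals correspond to the data $j(\pm s,\tau)$, $f_\pm(s)=\pm f(\pm s)$ and $g_\pm(s)=\pm g(\pm s)$, which satisfy (H1) and (H2). We have
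$$\mathcal E(u)=\mathcal E_+(u^+)+\mathcal E_-(u^-),\qquad \mathcal G(u)=\mathcal G_+(u^+)+\mathcal G_-(u^-).$$
The next lemma allows us to treat the two signs as independent functions.

**Lemma 6.** *If $\rho_+,\rho_-$ are profiles with $\mathcal G_+(v_{\rho_+})+\mathcal G_-(v_{\rho_-})=c$, then $\mathcal E_+(v_{\rho_+})+\mathcal E_-(v_{\rho_-})\ge m$.*

*Proof.* We may assume both energies are finite. If both profiles are bounded, then $v_{\rho_+}-v_{\rho_-}(\cdot-x)$ is admissible for large $\|x\|$, and the claim follows. In general we truncate the profiles and then restore the constraints exactly. A zero profile is left unchanged.

Write $\{\rho_\pm>0\}=(0,M_\pm)$. Let $Y\subset\mathbb R^k$ be the orthogonal complement of
$$\{\lambda\in\mathbb R^k:\ \lambda\cdot g_\pm=0\text{ a.e. on }(0,M_\pm)\text{ for both signs}\}.$$
Then $g_\pm(t)\in Y$ for a.e. $t\in(0,M_\pm)$. We drop the subscript $\pm$ when treating one sign.

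*Truncation.* For small $\delta>0$, replace $\rho(t)$ on $(0,\delta)$ by $\rho(\delta)+1-t/\delta$. This gives a bounded profile. By (3) and the bound on $j$, the levels in $(0,\delta)$ now contribute at most $C\delta^p(\rho(\delta)+1)^{N-1}$ to $J$. This tends to $0$ with $\delta$, because
$$\delta^p\rho(\delta)^N\le p\int_0^\delta t^{p-1}\rho^N\,dt\to0 .$$
On $(0,\delta)$ the new profile is at most $C\rho$, with $C$ independent of small $\delta$. So by (1), the changes in the potential term and in the constraint also tend to $0$. The total change in the constraint, over both signs, is a vector $e_\delta\in Y$.

*Correction.* Let $K_n$ be compact intervals increasing to $(0,M)$, and put
$$
S_n=\{t\in K_n:\ |\rho'(t)|\ge1/n,\ \ \ell(t,|\rho'(t)|/2)\le n\}.
$$
These sets increase to a set of full measure in $(0,M)$. A *corrector* is a function $\eta(t)=\int_0^t\phi$, where $\phi$ is bounded and measurable, has integral zero, and vanishes outside some $S_n$. Correctors form a vector space, and each has compact support in $(0,M)$.

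Let $\eta$ range over a finite-dimensional space of correctors. For $\eta$ near $0$ we have $|\eta'|\le|\rho'|/2$ and $|\eta|\le\rho/2$, so $\rho+\eta$ is a profile. Its energy tends to that of $\rho$ as $\eta\to0$, by (1), (3), the definition of $S_n$ and dominated convergence.

For a pair of correctors $(\eta_+,\eta_-)$, the total change in the constraint is a $Y$-valued polynomial in $(\eta_+,\eta_-)$, with linear part
$$
L(\eta_+,\eta_-)=N\omega\sum_\pm\int g_\pm\,\rho_\pm^{N-1}\,\eta_\pm\,dt .
$$
We claim that $L$ maps onto $Y$. Let $\lambda\in Y$ be orthogonal to its range. For either sign, let $H$ be a primitive of $\lambda\cdot g\,\rho^{N-1}$ on $(0,M)$. Integration by parts gives $\int H\phi=0$ for all $\phi$ as above. So $H$ is a.e. constant on each $S_n$, and hence constant on $(0,M)$. Thus $\lambda\cdot g_\pm=0$ a.e. on $(0,M_\pm)$, and $\lambda=0$. This proves the claim.

Choose a finite-dimensional space of pairs on which $L$ is an isomorphism onto $Y$. By the inverse function theorem, for small $\delta$ it contains a pair that changes the constraint by exactly $-e_\delta$, and this pair tends to $0$ with $\delta$.

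For small $\delta$, truncation and correction act on disjoint sets of levels, so their effects add. We obtain pairs of bounded profiles that satisfy the constraint and whose total energy converges to that of $(\rho_+,\rho_-)$. The bounded case completes the proof. ∎

**Proof of Theorem C.** By Lemmas 6 and 2,
$$
m\le\mathcal E_+((u^+)^*)+\mathcal E_-((u^-)^*)\le\mathcal E_+(u^+)+\mathcal E_-(u^-)=m .
$$
So Lemma 3 applies to each nonzero part $u^\pm$. Let $\nu_\pm$ be its slack measure and put $\mathcal A_\pm=\mathcal A(u^\pm,1)$. If $u^\pm\equiv0$, put $\mathcal A_\pm=\{0\}$.

Suppose $\dim(\mathcal A_+\oplus\mathcal A_-)>k$. Take a small $k$-sphere of nonzero pairs $(a_+,a_-)$, centred at $0$, and deform the two profiles as in Section 3. As in Proposition 5, the total change in the constraint is odd and continuous on this sphere. So it vanishes at two antipodal points. By Lemma 4, the total energies at these two points have sum less than $2m$. This contradicts Lemma 6.

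Inequality (15) did not use minimality, so we conclude that
$$
\sum_{\pm\,:\ u^\pm\not\equiv0}\big(1+\#\operatorname{supp}\nu_\pm\big)\le k .
$$
By Lemma 3(c), each nonzero $u^\pm$ is a sum of $1+\#\operatorname{supp}\nu_\pm$ translated layers of $(u^\pm)^*$. This proves the theorem. ∎

## 6. Sharpness: proof of Theorem D

**The data.** For $0\le i\le k$, put $z_i=i+1$ in case (a) and $z_i=i$ in case (b). Let $Z=\{z_0,\dots,z_k\}$ and fix $1<\gamma<p$. Choose an even $C^1$ function $W\ge0$ such that:

* its zero set in $[0,\infty)$ is $Z$, and it is constant for large $s$;
* $W(s)=|s-z|^\gamma$ whenever $z\in Z\setminus\{0\}$ and $|s-z|\le\frac13$;
* in case (b), $W(s)=|s|^p$ near $0$.

For $1\le i\le k$, choose an even $C^1$ function $G_i:\mathbb R\to[0,1]$ equal to $0$ on $[0,z_i-\frac23]$ and to $1$ on $[z_i-\frac13,\infty)$. In case (a), modify $G_i$ inside $(-\frac12,\frac12)$ so that it equals $|s|^p$ near $0$. This ensures the nondegeneracy condition of [HS], that $g(v)\not\equiv0$ whenever $v\not\equiv0$.

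Fix $1=R_0>R_1>\dots>R_k>R_{k+1}=0$. Put $c_i=\omega R_i^N$ and $F=\Lambda(W(0)-W)$, where $\Lambda$ will be large. Up to an additive constant, $\mathcal E$ equals
$$
E_\Lambda(v)=\int_\Omega|Dv|^p+\Lambda W(v).
$$
Condition (H2) holds. In case (a), $f$ is bounded and continuous and $|g(s)|\le C|s|^{p-1}$. So for $k=1$ all assumptions of [HS] on the data hold, after dividing $G_1$ by $c_1$.

**Step 1: the constrained infimum $m_\Lambda$ of $E_\Lambda$ is $o(\Lambda)$.** For small $\eta>0$, let $\chi_s$ equal $1$ on $B_s$, vanish outside $B_{s+\eta}$, and be affine in $\|x\|$ in between. Put
$$v=z_0\chi_{1-\eta}+\sum_{i=1}^k\chi_{s_i},$$
with each $s_i$ in a small fixed neighbourhood of $R_i$. Then $\int G_i(v)$ depends continuously on $s_i$, does not depend on the other radii, and equals $\omega s_i^N+O(\eta)$. So the $s_i$ can be chosen to satisfy all the constraints. Since $\int W(v)=O(\eta)$, we get $m_\Lambda\le C_\eta+C\Lambda\eta$. As $\eta$ is arbitrary, $m_\Lambda/\Lambda\to0$.

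**Step 2: existence.** The data are even. By Lemma 2, there is therefore a minimizing sequence of nonnegative radial nonincreasing functions $v_n$.

In case (a) it is bounded in $X$ by Poincaré's inequality. In case (b), Sobolev's inequality bounds it in $L^{p^*}$, where $p^*=Np/(N-p)$, so the sets $\{v_n>\frac13\}$ lie in a fixed ball. Outside that ball, $G(v_n)=0$ and $v_n^p\le CW(v_n)$. So the sequence is again bounded in $X$.

A subsequence converges weakly and a.e. The constraints pass to the limit by dominated convergence. Weak lower semicontinuity and Fatou's lemma then give a nonnegative radial nonincreasing minimizer $u=u_\Lambda$.

**Step 3: large regions near each well.** By Step 1, $\int W(u_\Lambda)\to0$ as $\Lambda\to\infty$. Hence the set $\{x\in\Omega:\operatorname{dist}(u_\Lambda(x),Z)\ge\frac13\}$ has measure tending to $0$. Together with the constraints, this gives, for each $z_i\ne0$,
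$$
|\{u_\Lambda>z_i-\tfrac13\}|\to\omega R_i^N,\qquad|\{u_\Lambda\ge z_i+\tfrac13\}|\to\omega R_{i+1}^N .
$$
These sets are centred balls. So for each $z=z_i\neq0$ there is a ball $B=B(x_0,2\delta)\subset\Omega$, independent of $\Lambda$, on which $|u_\Lambda-z|<\frac13$ for all large $\Lambda$.

**Step 4: plateaus.** We use the classical dead-core barrier (see [D]). Put
$$
\psi(x)=\frac13\Big(\frac{(\|x-x_0\|-\delta)^+}{\delta}\Big)^{\beta},\qquad\beta=\frac p{p-\gamma}.
$$
Since $(\beta-1)(p-1)-1=\beta(\gamma-1)>0$, differentiation gives $\operatorname{div}(|D\psi|^{p-2}D\psi)\le C\psi^{\gamma-1}$ in $B$, with $C$ independent of $\Lambda$. So for large $\Lambda$ and every $0\le\varphi\in W^{1,p}_0(B)$,
$$
\int_Bp\,|D\psi|^{p-2}D\psi\cdot D\varphi+\Lambda\gamma\,\psi^{\gamma-1}\varphi\ \ge0 . \tag{16}
$$

Let $w=\pm(u-z)$. Let $\varphi=(w-\psi)^+$ on $B$ and $\varphi=0$ elsewhere. Since $\psi=\frac13$ on $\partial B$, we have $\varphi\in W_0^{1,p}(B)$. Every $G_i$ is constant on $[z-\frac13,z+\frac13]$, so $u\mp\varphi$ satisfies the constraints. By minimality,
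$$
0\ge E_\Lambda(u)-E_\Lambda(u\mp\varphi)=\int_{\{\varphi>0\}}|Dw|^p-|D\psi|^p+\Lambda(w^\gamma-\psi^\gamma).
$$
If $\varphi\not\equiv0$, strict convexity makes the last integral strictly larger than the left side of (16), a contradiction. Hence $|u-z|\le\psi$ on $B$, and $u=z$ on $B(x_0,\delta)$.

Fix $\Lambda$ so large that this holds for every nonzero $z\in Z$. Then $M\ge z_k$, and each nonzero number among $z_0,\dots,z_{k-1}$ is a plateau level. This gives $k$ plateau levels in case (a) and $k-1$ in case (b). By Theorem B there are no others.

**Step 5: sliding the layers.** Let $I_i=[z_{i-1},z_i)\cap(0,M)$ for $1\le i<k$, and $I_k=[z_{k-1},M)\cap(0,M)$. Take distinct nonzero vectors $x_1,\dots,x_k$ and put
$$
\tilde u=u^*+\sum_{i=1}^k\big(u^*_{I_i}(\cdot-x_i)-u^*_{I_i}\big),
$$
where $u^*=u$. The radius $r$ jumps at every endpoint of an $I_i$ lying in $(0,M)$. So if the $x_i$ are small, the translated level balls remain nested and contained in $\Omega$. They are then the superlevel sets of $\tilde u$.

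Thus $\tilde u\in X$ is equimeasurable with $u$. The gradients of different layers are carried by disjoint sets, so $\int|D\tilde u|^p=\int|Du|^p$. Hence $\tilde u$ is a minimizer. Its centres are $0,x_1,\dots,x_k$ in case (a) and $x_1,\dots,x_k$ in case (b). ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[B] F. Brock, Positivity and radial symmetry of solutions to some variational problems in $\mathbb R^N$, *J. Math. Anal. Appl.* 296 (2004).

[BF] A. Burchard, A. Ferone, On the extremals of the Pólya–Szegő inequality, arXiv:1407.6567.

[BJM] J. Byeon, L. Jeanjean, M. Mariş, Symmetry and monotonicity of least energy solutions, arXiv:0806.0299.

[BT] F. Brock, P. Takáč, Symmetry and stability of non-negative solutions to degenerate elliptic equations in a ball, arXiv:1912.09324.

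[BZ] J. E. Brothers, W. P. Ziemer, Minimal rearrangements of Sobolev functions, *J. Reine Angew. Math.* 384 (1988), 153–179.

[CF] A. Cianchi, N. Fusco, Minimal rearrangements, strict convexity and critical points, *Appl. Anal.* 85 (2006), 67–85.

[D] J. I. Díaz, *Nonlinear Partial Differential Equations and Free Boundaries, Vol. I*, Pitman, 1985.

[FM] I. Fonseca, S. Müller, A uniqueness proof for the Wulff theorem, *Proc. Roy. Soc. Edinburgh Sect. A* 119 (1991), 125–136.

[HK] H. Hajaiej, S. Krömer, A weak-strong convergence property and symmetry of minimizers of constrained variational problems in $\mathbb R^N$, *J. Math. Anal. Appl.* 389 (2012), 915–931.

[HS] H. Hajaiej, M. Squassina, On the symmetry of minimizers in constrained quasi-linear problems, arXiv:1004.3384. See also M. Squassina, same title, *Adv. Calc. Var.* 4 (2011), 339–362.

[JS] L. Jeanjean, M. Squassina, Existence and symmetry of least energy solutions for a class of quasi-linear elliptic equations, arXiv:0806.0955.

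[L] O. Lopes, Radial symmetry of minimizers for some translation and rotation invariant functionals, *J. Differential Equations* 124 (1996), 378–388.

[M] M. Mariş, On the symmetry of minimizers, *Arch. Ration. Mech. Anal.* 192 (2009), 311–330; arXiv:0712.3386.
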